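\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Scheme to Measure Quantum Stokes Correlations of Arbitrary Order with
Nearly the Fewest Settings and Nearly the Least Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measuring the correlations of order $N$ of $M$ field modes with a passive
device requires at least a known number $R$ of settings, equal to $2N+1$ for
polarisation. We prove that, for any $\kappa>1$, $\kappa R$ random settings
give all these correlations. For $N$-photon light the mean square error is
asymptotically at most $\kappa/(\kappa-1)$ times the least possible with
unlimited settings. We find the limiting error exactly when either $M$ or $N$
is fixed and the other is large. For polarisation, one quarter wave plate and
one half wave plate suffice.
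\end{abstract}
\maketitle

The polarisation of a light beam is specified by its Stokes parameters
\cite{born}. For a quantised field with polarisation modes $a_1$ and $a_2$,
these are the mean values of
\begin{equation}
{\cal S}_{0,1}=a_1^\dagger a_1\pm a_2^\dagger a_2,\qquad
{\cal S}_2=a_1^\dagger a_2+a_2^\dagger a_1,\qquad
{\cal S}_3=-i(a_1^\dagger a_2-a_2^\dagger a_1).
\end{equation}
For non classical light one also needs the fluctuations of these operators,
which involve nine normally ordered field correlations. Agarwal and Chaturvedi
\cite{ac}, building on Mukunda and Jordan \cite{mj}, obtained all nine from
intensity correlations at nine settings of a set of wave plates.

The same problem arises at any order $N\ge1$ and for any number $M\ge2$ of
modes. Let $\nu=(\nu_1,\dots,\nu_M)$ run over the occupation patterns with
$\sum_\alpha\nu_\alpha=N$, and write $a^\nu=\prod_\alpha a_\alpha^{\nu_\alpha}$
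and $\nu!=\prod_\alpha\nu_\alpha!$. The correlations of order $N$ form the
matrix
\begin{equation}
\Gamma_{\nu\nu'}=\frac{\langle a^{\dagger\nu'}a^{\nu}\rangle}
{\sqrt{\nu!\,\nu'!}},
\end{equation}
whose size is $D=D_N$, where $D_l=\binom{l+M-1}{l}$. For $M=2$ it is equivalent
to the normally ordered Stokes moments of order $N$. For light with exactly $N$
photons it is the density matrix $\rho$. A \emph{setting} is a passive
transformation $b=ua$ with $u\in SU(M)$. If $U(u)$ denotes its action on the
$N$-photon space, the intensity correlations of the output modes are
\begin{equation}
\frac{\langle b^{\dagger\nu}b^\nu\rangle}{\nu!}=\tr(\Gamma E_{u\nu}),\qquad
E_{u\nu}=U(u)^\dagger|\nu\rangle\langle\nu|U(u).
\label{data}
\end{equation}

The number of settings needed to invert (\ref{data}) has been studied in some
detail. For $M=2$, Schilling {\it et al} \cite{schilling} reached every order
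with $(N+1)^2$ settings and one intensity moment per setting. When all the
correlations (\ref{data}) are recorded, $2N+1$ settings are necessary and
sufficient \cite{newton,goldberg}. For general $M$, Banchi {\it et al}
\cite{banchi} proved that at least $R_N=D_N+D_{N-1}$ settings are needed, and
found numerically that this many random settings give an invertible system.
Their analytical reconstruction uses a unitary $2N$-design.

Invertibility, however, does not control the noise. Perlin {\it et al}
\cite{perlin} found numerically, for the spin problem equivalent to $M=2$, that
the error falls substantially when more than the minimum number of random
settings is used. Randomised benchmarking and classical shadow protocols
\cite{arienzo,shadows} rest on the exact average over all settings. For a
finite random set, the usual concentration argument \cite{tropp,acharya}
controls the noise with a number of settings of order $R_N\ln D$. Barrier
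methods remove such logarithms for rank one measurements \cite{bss,sv}. Here a
setting is in general a measurement of high rank, and the same settings must
serve $N$ different multipoles. The question is thus whether one can come close
to the fewest settings and to the least noise at the same time. We show that
one can, and we determine the trade-off for random settings.

We first put the question in a convenient form. We use the scalar product
$(X,Y)=\tr X^\dagger Y$, its norm $\|X\|_2$, and the operator norm $\|X\|$.
Under conjugation by $U(u)$, the operators on the $N$-photon space split into
inequivalent irreducible multipole spaces $V_0,\dots,V_N$. The representation
$V_l$ does not depend on $N$ \cite{banchi,arienzo}. The operators diagonal in
the number basis are those fixed by the group $T$ of diagonal matrices in
$SU(M)$. Hence, with $D_{-1}=0$, the dimension $d_l$ of $V_l$ and the dimension
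$r_l$ of its $T$-invariant part are
\begin{equation}
d_l=D_l^2-D_{l-1}^2,\qquad r_l=D_l-D_{l-1},\qquad
R_l\equiv d_l/r_l=D_l+D_{l-1}.
\end{equation}
A setting measures the orthogonal projection
$P_uX=\sum_\nu E_{u\nu}\tr(E_{u\nu}X)$. This preserves each $V_l$, and acts
there as a rotated copy of the projection onto the $T$-invariant part. If $u$
is drawn from the Haar measure, Schur's lemma gives $\E P_u=1/R_l$ on $V_l$.

Let $y_{i\nu}$ be the measured values of (\ref{data}) for the settings
$u_1,\dots,u_n$. The least squares estimate is
\begin{equation}
\hat\Gamma=F^{-1}\sum_{i,\nu}y_{i\nu}E_{u_i\nu},\qquad
F=\sum_{i=1}^nP_{u_i}.
\label{estimate}
\end{equation}
The restriction $F_l$ of $F$ to $V_l$ has rank at most $nr_l$, which is the
origin of the bound $n\ge R_N$. The amplification of noise in the $l$-th
multipole is
\begin{equation}
\theta_l=\frac1{d_l}\tr F_l^{-1}.
\end{equation}
For example, for any state of light, independent errors of variance $\sigma^2$
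in the $y_{i\nu}$ give $\E\|\hat\Gamma-\Gamma\|_2^2=\sigma^2\sum_ld_l\theta_l$.
Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\it Let $p=\min(M^2-1,4N)$, $q=2p+1$ and $a=1/(22q^2)$. There
is a number $n_0$, depending only on $q$, with the following property. Suppose
that $n\ge n_0$ and $n-R_N\ge n^{1-a}$, and draw $u_1,\dots,u_n$ independently
from the Haar measure. Then, with probability at least $1-\exp(-n^a/30)$, $F$
is invertible and}
\begin{equation}
(1-n^{-a})\frac{R_l}{n-R_l}\le\theta_l\le(1+n^{-a})\frac{R_l}{n-R_l}
\qquad\text{\it for all } l=1,\dots,N.
\label{main}
\end{equation}

\noindent
Since $q$ is bounded when either $M$ or $N$ is bounded, the theorem covers both
polarisation at high order and a few photons in many modes. The same settings
serve all lower orders, and (\ref{main}) can be checked before any light is
measured. We first prove the theorem and then apply it to photon counting noise.

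For the proof we fix $l$, drop it from the notation, and regard $V=V_l$ as an
abstract irreducible representation. We write $P$ for the projection onto its
$T$-invariant vectors, $P_i=P_{u_i}$, and $\varepsilon=n^{-a}$. Note that
$q\ge7$, $d\le R^2$ and $R\le(1-\varepsilon)n$. All implied constants depend
only on $q$, and $n$ is assumed large in terms of $q$.

One case can be settled at once, namely $R\le\varepsilon^3n$. The matrix
Chernoff inequality \cite{tropp} concerns a sum of independent positive
$d\times d$ matrices of norm at most one, whose mean is $\xi$ times the
identity. For $0<\delta\le1$, it places all the eigenvalues between
$(1\pm\delta)\xi$, except with probability $2d\exp(-\delta^2\xi/3)$. Taking
$\xi=n/R$ and $\delta=\varepsilon/3$, we obtain (\ref{main}) for this $l$,
except with probability $2n^2\exp[-1/(27\varepsilon)]$.

From now on $\varepsilon^3n<R\le(1-\varepsilon)n$. The argument has three
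steps. We first show that compression by a random $P_u$ suppresses all but a
few operators on $V$. This allows us to compute $\tr(F+\eta)^{-1}$ for a small
$\eta>0$. We then show that a small fraction of the settings suffices to remove
$\eta$.

The first step concerns the map
\begin{equation}
\Phi(X)=R\,\E\,P_uXP_u
\end{equation}
on the operators on $V$. It preserves positivity, satisfies $\Phi(1)=1$, and
commutes with conjugation by the group. It is self adjoint, and
$(X,\Phi X)=R\,\E\|P_uXP_u\|_2^2\le R\,\E\|XP_u\|_2^2=\|X\|_2^2$. Its
eigenvalues therefore lie in $[0,1]$. Let ${\cal X}$ be an irreducible subspace
of an eigenspace, with eigenvalue $\phi$, dimension $k$ and highest weight
$\lambda_1\ge\dots\ge\lambda_M$, where $\sum_\alpha\lambda_\alpha=0$. Put
$\Lambda=(\lambda_1-\lambda_M)/2$. We claim that, for $\Lambda>0$,
\begin{equation}
\phi\le\frac{4}{\sqrt{\Lambda+M-1}}.
\label{decay}
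\end{equation}
The point of this bound is that it does not depend on $V$.

For any orthonormal basis $X_e$ of ${\cal X}$, invariance and Schur's lemma
give
\begin{equation}
\sum_e\|PX_eP\|_2^2=\frac{\phi k}{R},\qquad
\sum_eX_e^\dagger X_e=\sum_eX_eX_e^\dagger=\frac kd,\qquad
\sum_e\bigl(\|X_eP\|_2^2+\|PX_e\|_2^2\bigr)=\frac{2k}{R}.
\label{schur}
\end{equation}
Each pair of modes $\alpha<\beta$ carries its own Stokes operators, which
generate an $SU(2)$ subgroup. This subgroup commutes with the group $T'$ of
those elements of $T$ whose entries $\alpha$ and $\beta$ are equal. The group
$T$ is generated by $T'$ and the diagonal elements of this $SU(2)$.

Decompose ${\cal X}$ into orthonormal $SU(2)$ multiplets $X_\mu$,
$\mu=-L,\dots,L$, on each of which $T'$ acts by a phase. Here $L\le\Lambda$.
Since $PXP=0$ when $X$ has nonzero weight under $T$, only the members $X_0$ of
the $T'$-invariant multiplets contribute to the first sum in (\ref{schur}).
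These multiplets have integer spin, because $T'$ contains the element $-1$ of
the $SU(2)$. We shall show that, for each of them with $L\ge1$,
\begin{equation}
\|PX_0P\|_2^2\le\frac{2}{\sqrt{L+1}}\sum_{\mu\ne0}
\bigl(\|X_\mu P\|_2^2+\|PX_\mu\|_2^2\bigr).
\label{local}
\end{equation}

The $T'$-invariant part of $V$ is preserved by the $X_\mu$ and their adjoints.
It splits into multiplets $|\gamma,m\rangle$ of integer spin, and
$P=\sum_\gamma|\gamma,0\rangle\langle\gamma,0|$. Consider two multiplets
$\gamma,\gamma'$ with spins $j,j'$ and a nonzero reduced matrix element. We
apply the Wigner--Eckart theorem and the orthogonality of the $3j$ symbols
\cite{edmonds}. In units of the squared reduced matrix element, this pair
contributes
\begin{equation}
W=\begin{pmatrix}j&L&j'\\0&0&0\end{pmatrix}^{\!2},\qquad
\frac1{2j'+1}-W,\qquad \frac1{2j+1}-W
\label{three}
\end{equation}
to $\|PX_0P\|_2^2$, $\sum_{\mu\ne0}\|X_\mu P\|_2^2$ and
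$\sum_{\mu\ne0}\|PX_\mu\|_2^2$, respectively. All three contributions are non
negative. By symmetry we may take $j'\le j$. If $j+j'+L$ is odd, then $W=0$.
Otherwise put $s=(j+j'+L)/2$, $x=s-j$, $y=s-j'$ and $z=s-L$. The closed form of
the $3j$ symbol \cite{edmonds} reads
\begin{equation}
W=\frac{g(x)g(y)g(z)}{(2s+1)g(s)},\qquad g(x)=4^{-x}\binom{2x}{x}.
\end{equation}
From $g(x+1)/g(x)=(2x+1)/(2x+2)$ we see that $g(x)g(z)\le g(x+z)$, that
$(2x+1)g(x)$ increases, and that $(2x+1)g(x)^2$ decreases. As $x+z=j'\le s$, it
follows that $W\le g(y)/(2j'+1)$. As $x+y=L\ge1$ and $x\le y$, we also have
$g(y)\le1/2$ and $g(y)\le(L+1)^{-1/2}$. Thus
\begin{equation}
W\le2g(y)\Bigl(\frac1{2j'+1}-W\Bigr)
\le\frac2{\sqrt{L+1}}\Bigl(\frac1{2j'+1}-W\Bigr),
\end{equation}
and summation over $\gamma,\gamma'$ proves (\ref{local}).

We now combine the pairs of modes by means of the Casimir operator of $SU(M)$.
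With the normalisation that gives $L(L+1)$ for $SU(2)$, its value on ${\cal X}$
is
\begin{equation}
c=\frac12\sum_\alpha\lambda_\alpha^2
+\frac12\sum_{\alpha<\beta}(\lambda_\alpha-\lambda_\beta)
\ge\Lambda^2+(M-1)\Lambda .
\end{equation}
On $T$-invariant vectors the diagonal generators vanish, so there this operator
is the sum of the Casimir operators of all the pairs. Take its trace against
the quadratic form $\|PXP\|_2^2$ on ${\cal X}$, evaluating the term of each
pair in the basis adapted to that pair. With (\ref{local}) we get
\begin{align}
c\,\frac{\phi k}{R}
&=\sum_{\alpha<\beta}\ \sum_{\rm multiplets}L(L+1)\|PX_0P\|_2^2\nonumber\\
&\le2\Lambda\sqrt{\Lambda+1}\sum_{\alpha<\beta}\ \sum_{\rm multiplets}\
\sum_{\mu\ne0}\bigl(\|X_\mu P\|_2^2+\|PX_\mu\|_2^2\bigr),
\label{casimir}
\end{align}
where only $T'$-invariant multiplets are included. The weight of $X_\mu$ is
$\mu$ times the root of the pair $(\alpha,\beta)$, and different pairs have non
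proportional roots. All the $X_\mu$ in the last line thus form a single
orthonormal family. By (\ref{schur}) the triple sum is at most $2k/R$. Hence
$\phi\le4\sqrt{\Lambda+1}/(\Lambda+M-1)$, which implies (\ref{decay}).

For $0<\omega\le1$, let $\Pi$ project onto the eigenvectors of $\Phi$ with
eigenvalue greater than $\omega$, and let $w$ be their number. Apart from the
multiples of the identity, only representations with $\Lambda+M-1<16/\omega^2$
can occur, and for these $\lambda_1-\lambda_M+1\le32/\omega^2$. There are at
most $(32/\omega^2)^{M-1}$ such highest weights, the trivial one included. By
Weyl's formula each has dimension $k\le(32/\omega^2)^{M(M-1)/2}$. Its
multiplicity among the operators on $V$ equals that of $V$ in
${\cal X}\otimes V$, and so is at most $k$. This gives
$w\le(32/\omega^2)^{M^2-1}$. On the other hand, $w>1$ requires $M<17/\omega^2$,
and always $w\le d^2\le D^4\le M^{4N}$. The two bounds together give
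\begin{equation}
w\le(32/\omega^2)^p=32^p\,\omega^{1-q}.
\label{count}
\end{equation}
The second relation in (\ref{schur}) holds, with $w$ in place of $k$, for an
orthonormal basis of the range of $\Pi$. For $Y\ge0$ the Cauchy--Schwarz
inequality gives $|\tr X_e^\dagger Y|^2\le\tr Y\,\tr(X_e^\dagger YX_e)$. For a
unit vector $v$ it gives
$\|(\Pi Y)v\|^2\le\|\Pi Y\|_2^2\sum_e\|X_ev\|^2$. Therefore
\begin{equation}
\|\Pi Y\|_2^2\le\frac wd(\tr Y)^2,\qquad
\|\Pi Y\|\le\frac wd\tr Y\qquad(Y\ge0).
\label{low}
\end{equation}
Also, $\Pi$ maps Hermitian operators to Hermitian operators, since $\Phi$ does.

We come to the second step. For $A\ge0$ write
$\theta(A,\eta)=d^{-1}\tr(A+\eta)^{-1}$, which decreases in both arguments. Set
$\eta=\varepsilon^{7q}$, and let $A=P_1+\dots+P_{n'}$ with
$(1-\varepsilon/2)n\le n'\le n$. We follow the resolvent method for the
Marchenko--Pastur law \cite{mp}. Put
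\begin{equation}
G=(A+\eta)^{-1},\qquad G'=(A-P_1+\eta)^{-1}.
\end{equation}
By Schur's lemma their means are multiples of the identity, say $\tau$ and
$\tau'$. The difference $G'-G$ is positive, with rank at most $r$ and norm at
most $1/\eta$. Thus
\begin{equation}
\tr(G'-G)\le r/\eta,\qquad 0\le\tau'-\tau\le1/(\eta R).
\label{rank}
\end{equation}
On the range of $P_1$ let $Z=P_1G'P_1$. The resolvent identity gives
$P_1GP_1=h(Z)$, with $h(z)=z/(1+z)$. Taking the mean trace of $(A+\eta)G=1$, we
find
\begin{equation}
1=\eta\tau+\frac{n'}{R}\,\frac{\E\tr h(Z)}{r}.
\label{self}
\end{equation}
Now $P_1$ is independent of $G'$, so $\E\tr Z=r\tau'$. For $z\ge0$, the
function $h(z)$ lies below its tangent at $\tau'$ by at most $(z-\tau')^2$.
Consequently
\begin{equation}
0\le h(\tau')-\frac{\E\tr h(Z)}{r}\le\Delta,\qquad
\Delta=\frac{\E\|Z-\tau'P_1\|_2^2}{r}
=\frac{\E\bigl(G'-\tau',\Phi(G'-\tau')\bigr)}{d}.
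\label{delta}
\end{equation}

To bound $\Delta$, split $G'-\tau'$ by means of $\Pi$. The part outside the
range of $\Pi$ contributes at most $\omega/\eta^2$. For the other part we use
the Efron--Stein inequality \cite{blm}. For a vector valued function $Y$ of
independent variables, it states that
$\E\|Y-\E Y\|_2^2\le\sum_i\E\|Y-Y_i\|_2^2$, where $Y_i$ is any function that
does not involve the $i$-th variable. Take $Y=\Pi G'$, and obtain $Y_i$ by
omitting $P_i$. As in (\ref{rank}), the omission changes $G'$ by a positive
operator of trace at most $r/\eta$. By (\ref{low}), each term of the sum is at
most $(w/d)(r/\eta)^2$. Hence
\begin{equation}
\Delta\le\frac{nw}{R^2\eta^2}+\frac{\omega}{\eta^2}=O(\eta)
\qquad\text{for }\omega=\eta^3.
\end{equation}
Indeed, by (\ref{count}) and $R>\varepsilon^3n$, the first term is
$O(\eta^{1-3q}\varepsilon^{-6}/n)=O(\eta\,\varepsilon^{q^2-6})$, since
$n=\varepsilon^{-22q^2}$.

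Equations (\ref{self}) and (\ref{delta}) now give
$h(\tau')=(R/n')(1-\eta\tau)+O(\eta)$. Since $R/n'\le1-\varepsilon/2$, we have
$h(\tau')\le1-\varepsilon/4$, and so $\tau\le\tau'\le4/\varepsilon$. It follows
that $h(\tau')=R/n'+O(\eta/\varepsilon)$. The inverse of $h$ has derivative at
most $16/\varepsilon^2$ on $[0,1-\varepsilon/4]$. Using also (\ref{rank}), we
get $\tau=R/(n'-R)+O(\eta/\varepsilon^3)$.

Replacing one setting changes $\theta(A,\eta)$ by at most $1/(\eta R)$.
McDiarmid's inequality \cite{blm} therefore bounds the probability that
$|\theta(A,\eta)-\tau|>\varepsilon^5$ by
$2\exp(-2\varepsilon^{10}\eta^2R^2/n)\le2\exp(-2/\varepsilon)$. As
$R/(n'-R)\ge\varepsilon^3$, outside this event we have
\begin{equation}
\theta(A,\eta)=\frac{R}{n'-R}\,\bigl[1+O(\varepsilon^2)\bigr].
\label{bulk}
\end{equation}
With $n'=n$ this gives the lower bound in (\ref{main}), because
$\theta(F,0)\ge\theta(F,\eta)$.

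Equation (\ref{bulk}) does not exclude a few very small eigenvalues, which
could dominate $\tr F^{-1}$. The third step deals with these. We use the moving
barrier of Batson {\it et al} \cite{bss}, applied to random summands as in
\cite{sv}. Define
\begin{equation}
B=2/\varepsilon,\qquad C=32^p+1,\qquad \Omega=8qCBR,\qquad
\eta_j=(j/\Omega)^q,\qquad m=\lceil\Omega\eta^{1/q}\rceil .
\end{equation}
Then $2q<m\le\Omega$, $\eta_m\ge\eta$ and $m=O(\varepsilon^6n)$. The basic fact
is that one new random setting pays for lowering $\eta_j$ to $\eta_{j-1}$. More
precisely, for $2q<j\le m$ and any fixed $A\ge0$,
\begin{equation}
\theta(A,\eta_j)\le B\quad\Longrightarrow\quad
\E\,\theta(A+P_u,\eta_{j-1})\le\theta(A,\eta_j).
\label{step}
\end{equation}

To prove this, put $G=(A+\eta_j)^{-1}$ and $\omega=j/\Omega$, so that
$\|G\|\le\omega^{-q}$. The map $\Phi$ preserves positivity and the identity, so
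it does not increase the norm of a Hermitian operator. Splitting $G$ by means
of $\Pi$, and using (\ref{count}) and (\ref{low}), we obtain
\begin{align}
(G^2,\Phi G)&\le\|\Pi G\|\tr G^2+\omega\|G^2\|_2\|G\|_2\nonumber\\
&\le(wB+\omega\|G\|)\tr G^2\le CB\,\omega^{1-q}\tr G^2 .
\end{align}
Let $t=\omega^{q-1}/(2CB)\le1$. We use $P_u\ge tP_u$, together with
$(1+Y)^{-1}\le1-Y+Y^2$ for $Y=tG^{1/2}P_uG^{1/2}$. This gives
\begin{equation}
\E\tr(A+P_u+\eta_j)^{-1}
\le\tr G-\frac tR\tr G^2+\frac{t^2}{R}(G^2,\Phi G)
\le\tr G-\frac{2q\,\omega^{q-1}}{\Omega}\tr G^2 .
\label{gain}
\end{equation}
The shift $\delta=\eta_j-\eta_{j-1}$ satisfies
$\delta\le q\eta_j/j=q\omega^{q-1}/\Omega$ and $\delta\le\eta_j/2$. Replacing
$\eta_j$ by $\eta_{j-1}$ therefore raises the trace by at most
$2\delta\tr(A+P_u+\eta_j)^{-2}\le2\delta\tr G^2$. This does not exceed the
decrease in (\ref{gain}), and (\ref{step}) follows.

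Now set aside $J=\lceil\varepsilon^{-3}\rceil$ batches of $m$ settings each,
and let $A$ be the sum over the remaining $n'=n-Jm$ settings. Since
$Jm=O(\varepsilon^3n)$ and $n-R\ge\varepsilon n$, Eq.~(\ref{bulk}) gives
\begin{equation}
\vartheta\equiv\theta(A,\eta)=\frac{R}{n-R}\,\bigl[1+O(\varepsilon^2)\bigr],
\qquad(1+\varepsilon^2)\vartheta\le B,
\end{equation}
except with probability $2\exp(-2/\varepsilon)$. Fix such an $A$. Add to it the
settings of one batch, one at a time, while lowering $j$ from $m$ to $2q$. Stop
if $\theta$ exceeds $(1+\varepsilon^2)\vartheta$. By (\ref{step}), the stopped
sequence of values of $\theta$ is a non negative supermartingale, and it starts
at or below $\vartheta$. Markov's inequality shows that it exceeds the
threshold with probability at most
$(1+\varepsilon^2)^{-1}\le1-\varepsilon^2/2$.

Given $A$, the batches are independent. At least one of them therefore stays
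within the threshold, except with probability $\exp[-1/(2\varepsilon)]$. As $F$
contains both $A$ and that batch,
\begin{equation}
\theta(F,\eta_{2q})\le(1+\varepsilon^2)\vartheta\le B,\qquad
\eta_{2q}\le R^{-7}.
\end{equation}
The least eigenvalue of $F+\eta_{2q}$ is then at least
$1/(Bd)\ge1/(BR^2)$. So $F$ is invertible on $V$, and removing $\eta_{2q}$
changes $\theta$ by a factor $1+O(BR^{-5})=1+O(\varepsilon^2)$. This is the
upper bound in (\ref{main}). Finally, $F_0=n$, and the failure probabilities
for the $N\le n$ values of $l$ add up to at most $\exp[-1/(30\varepsilon)]$.
The theorem is proved.

We now apply the theorem to photon counting. Let $K$ copies of an $N$-photon
state $\rho$ be shared equally among the $n$ settings, and let $y_{i\nu}$ be
the observed frequencies. The estimate $\hat\rho$ given by (\ref{estimate}) is
unbiased, and the multinomial distribution gives
\begin{equation}
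\E\|\hat\rho-\rho\|_2^2=\frac nK\sum_i\Bigl[\sum_\nu\tr(\rho E_{u_i\nu})
\|F^{-1}E_{u_i\nu}\|_2^2-\|F^{-1}P_{u_i}\rho\|_2^2\Bigr].
\label{multi}
\end{equation}
Let ${\cal E}$ be the mean of (\ref{multi}) over the draw of the settings, with
draws that violate (\ref{main}) discarded. This distribution is unchanged by a
common rotation of all the settings, so we may average (\ref{multi}) over
$\rho\to U\rho U^\dagger$. Each probability then becomes $1/D$. By Schur's
lemma we obtain, for every $\rho$,
\begin{equation}
{\cal E}=\frac nK\sum_{l=1}^N\bar\theta_l
\Bigl(\frac{d_l}{D}-\|\rho_l\|_2^2\Bigr).
\label{exact}
\end{equation}
Here $\rho_l$ is the component of $\rho$ in $V_l$, and $\bar\theta_l$ is the
mean of $\theta_l$. The two terms with $l=0$ have cancelled. Inserting
(\ref{main}) gives
\begin{equation}
{\cal E}\le\frac{1+n^{-a}}{1-R_N/n}\;{\cal E}_*,\qquad
{\cal E}_*=\frac1{KD}\sum_{l=1}^Nd_lR_l\le\frac43\,\frac{D^2}{K}.
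\label{error}
\end{equation}
The last inequality follows from $d_lR_l\le\frac43(D_l^3-D_{l-1}^3)$.

The quantity ${\cal E}_*$ is a lower bound for any number of settings. At
$\rho=1/D$, one count at the setting $u$ has Fisher information matrix $DP_u$.
However the settings are chosen, even adaptively, the total information is thus
block diagonal, with trace $KDr_l$ on $V_l$. By the Cram\'er--Rao inequality,
every unbiased estimate has error at least $\sum_{l\ge1}d_l^2/(KDr_l)={\cal E}_*$
at this state. One can also allow arbitrary measurements on the individual
copies. The trace of the information is then at most $KD(D-1)$ \cite{gm}, and
the error at this state is at least $(D^2-1)^2/[KD(D-1)]\ge D^2/K$.

The limiting error follows from (\ref{exact}). Let $n/R_N\to\kappa>1$. Since
$\sum_l\|\rho_l\|_2^2\le1$, the state dependent term is $O(D/K)$ and can be
neglected. For fixed $M$ and $N\to\infty$, the remaining sum is a Riemann sum
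in $x=D_l/D$. We find, for every sequence of states and for every $M$,
\begin{equation}
\frac{K{\cal E}}{D^2}\longrightarrow
\int_0^1\frac{4x^2\,dx}{1-x/\kappa}
=4\kappa^3\ln\frac{\kappa}{\kappa-1}-4\kappa^2-2\kappa .
\label{limit}
\end{equation}
This equals about $5.73$ at $\kappa=1.1$ and $2.18$ at $\kappa=2$, and it tends
to $4/3$ as $\kappa\to\infty$. For fixed $N$ and $M\to\infty$, the term $l=N$
dominates and
\begin{equation}
\frac{K{\cal E}}{D^2}\longrightarrow\frac{\kappa}{\kappa-1}.
\label{limit2}
\end{equation}
For polarisation, therefore, $4N+2$ random settings come within a factor
$2.19$, at large $N$, of the bound for all unbiased schemes that measure the
copies individually. Equation (\ref{limit}) also gives a formula for the gain
from additional settings that was seen numerically in \cite{perlin}.

The required settings are easy to produce. For $M=2$, $P_u$ depends only on the
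point of the Poincar\'e sphere that is sent to the first output, and the Haar
measure makes this point uniform. Draw $\psi$ uniformly from $[0,\pi)$, and
draw $\chi\in[-\pi/4,\pi/4]$ so that $\sin2\chi$ is uniform. Place a quarter
wave plate at the angle $\psi$, followed by a half wave plate at the angle
$(\psi+\chi)/2$. With the appropriate sign convention for $\chi$, the first
plate turns the ellipse of azimuth $\psi$ and ellipticity angle $\chi$ into
linear polarisation at $\psi+\chi$. The second plate turns this to the $x$
axis. A polarising beam splitter and two photon counters complete the
arrangement. For $M>2$ the settings can be realised by a network of beam
splitters and phase shifters \cite{reck}.

In summary, any fixed fractional excess over the minimum number of settings
suffices to measure all correlations of a given order with an error of optimal
order, and (\ref{limit}) and (\ref{limit2}) give the exact cost for random
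settings. These results are asymptotic. We have not optimised $a$ or $n_0$, and
the theorem gives no useful numbers at small orders or at $n=R_N$ exactly. The
error ${\cal E}$ refers to each fixed state, averaged over the draw of the
settings. Whether the same bound holds for the least favourable state after the
settings are fixed, and whether it holds when $M$ and $N$ grow at comparable
rates, are not settled here.

\end{document}
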